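\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The optimal Sobolev range for the INLS equation]{On the optimal Sobolev range for the inhomogeneous nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for
$$iu_t+\Delta u+\lambda|x|^{-b}|u|^\alpha u=0$$
in $\R^N$, for all $N\ge1$ and $0<b<\min\{2,N\}$. Let $s_c$ be the scaling index. Put $s^*=\frac N2+2-b$ if $\alpha$ is an even integer, and $s^*=\min\{\frac N2+2-b,\alpha+\frac72\}$ otherwise. If $\alpha\ge\frac12$, or $N\le2$, or $s\le3$, we prove that for $s>0$ and $s\ge s_c$ the problem is locally well-posed in $H^s(\R^N)$ if and only if $s<s^*$. In the remaining case the same holds, except that the existence part also needs $s<2\alpha+3$. The critical case $s=s_c$ is included, and small data scatter when $s_c>0$.
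\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the initial value problem for the inhomogeneous nonlinear Schr\"odinger equation (INLS)
\begin{equation}\label{INLS}
\begin{cases}
i\partial_tu+\Delta u+\lambda|x|^{-b}|u|^\alpha u=0,& t\in\R,\ x\in\R^N,\\
u(0,x)=u_0(x).
\end{cases}
\end{equation}
Throughout, $\lambda=\pm1$, $\alpha>0$ and $0<b<\min\{2,N\}$. Nonlinearities with a variable coefficient arise in models of laser beams guided by a plasma channel \cite{Gill,LT}. We write $U(t)=e^{it\Delta}$, $f(z)=|z|^\alpha z$ and $F(u)=\lambda|x|^{-b}f(u)$, and we look for fixed points of
$$
G(u)=U(t)u_0+\D F(u),\qquad \D F(t)=i\int_0^tU(t-t')F(t')\,dt'.
$$
The scaling $u\mapsto R^{\frac{2-b}\alpha}u(R^2t,Rx)$ preserves the equation and the $\dot H^{s_c}$ norm of the datum, where
$$s_c=\frac N2-\frac{2-b}\alpha.$$
Our aim is to decide for which $s\ge s_c$ the problem is well-posed in $H^s(\R^N)$.

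We first review what is known. Genoud--Stuart \cite{GS} solved the subcritical problem in $H^1$ by an energy method. Guzm\'an \cite{Guz} began the study of \eqref{INLS} through Strichartz estimates. He proved local well-posedness for $\max\{0,s_c\}<s\le\min\{\frac N2,1\}$, with $b<\frac N3$ if $N\le3$ and $b<2$ if $N\ge4$, together with a small data theory. The case $s=0\ge s_c$ is settled for all $b$ by \cite{Guz} and An--Kim \cite{AK2}. For $s>0$ the range was enlarged by An--Kim \cite{AK1}, Aloui--Tayachi \cite{AT} and Kim--Lee--Seo \cite{KLS}; see \cite{Ina} for more general coefficients. Campos--Correia--Farah \cite{CCF} reached $s\ge s_c$ with
\begin{equation}\label{old}
b+s<\min\{N,\tfrac N2+1\},\qquad s<\alpha+1\ \text{ unless $\alpha$ is an even integer}.
\end{equation}

Two recent results go beyond \eqref{old}. Lee \cite{Lee} treated the energy-critical equation in $\R^3$ for $\frac32\le b<\frac{11}6$. Bai--Campos--Ning \cite{BCN} considered $N=1$ and even $\alpha$. They obtained local well-posedness for $2-\frac b2<s<\frac52-b$, and showed that the flow is not $C^{\alpha+1}$ at $s=\frac52-b$. They record the range $\min\{N,\frac N2+1\}\le b+s<\frac N2+2$ as left open by \cite{CCF}.

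For $b=0$ and $\alpha$ not an even integer, Pineau--Taylor \cite{PT} proved local well-posedness for $\max\{0,s_c\}<s<\min\{\alpha+\frac72,2\alpha+3\}$, and non-existence for $s\ge\max\{s_c,\alpha+\frac72\}$.

Before stating our results we fix the notion of solution. We call $(q,r)$ \emph{admissible} if $0\le\frac2q=\frac N2-\frac Nr<\min\{1,\frac N2\}$. We call $(a,\rho)\in(1,\infty)^2$ a \emph{control pair} if
$$b+\frac{\alpha N}\rho<N\qquad\text{and}\qquad\frac2a+\frac N\rho\le\frac{2-b}\alpha.$$

\begin{definition}\label{def}
A solution on a compact interval $I\ni0$ is a function $u\in C(I;L^2)$ which lies in $L^q(I;L^{r,2})$ for every admissible pair, lies in $L^a(I;L^\rho)$ for some control pair, and satisfies $u=G(u)$ on $I$.
\end{definition}

Here $L^{r,2}$ is the Lorentz space. Solutions are unique (Lemma \ref{uniq}). Define
$$
s^*=\begin{cases}\frac N2+2-b&\text{if $\alpha$ is an even integer},\\[2pt]
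\min\{\frac N2+2-b,\ \alpha+\frac72\}&\text{otherwise}.\end{cases}
$$
We begin with the local theory.

\begin{theorem}\label{LWP}
Let $s>0$ and $s_c\le s<s^*$. If $\alpha$ is not an even integer, assume also $s<2\alpha+3$. Then for every $u_0\in H^s(\R^N)$ there are $T>0$ and a unique solution $u\in C([-T,T];H^s)$ of \eqref{INLS}. If $s>s_c$, then $T$ depends on $u_0$ only through $\|u_0\|_{H^s}$.

Moreover, let $u\in C(I;H^s)$ be a solution on a compact interval and let $u_{0,n}\to u_0$ in $H^s$. Then for large $n$ the solution $u_n$ with datum $u_{0,n}$ exists on $I$, and $u_n\to u$ in $C(I;H^s)$.
\end{theorem}

The bound $s<s^*$ cannot be relaxed.

\begin{theorem}\label{ILL}
In each of the following cases, there is no $T>0$ for which \eqref{INLS} has a solution in $C([0,T];H^s)$.
\begin{itemize}
\item[(i)] $s\ge\frac N2+2-b$, and $u_0\in H^s$ satisfies $u_0(0)\ne0$.
\item[(ii)] $\alpha$ is not an even integer, $s\ge\max\{s_c,\alpha+\frac72\}$, and $u_0$ is any nonzero multiple of a certain function in $C_c^\infty(\R^N)$.
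\end{itemize}
\end{theorem}

In each case of the next corollary, $s<s^*$ implies $s<2\alpha+3$ or $\alpha$ is even.

\begin{corollary}
Assume $\alpha\ge\frac12$, or $N\le2$, or $s\le3$. If $s>0$ and $s\ge s_c$, then \eqref{INLS} is locally well-posed in $H^s(\R^N)$ if and only if $s<s^*$.
\end{corollary}

We next state the global result for small data.

\begin{theorem}\label{GWP}
Let $s_c>0$ and let $s$ be as in Theorem \ref{LWP}. For each $A>0$ there is $\delta_A>0$ with the following property. If $\|u_0\|_{H^s}\le A$ and $\|u_0\|_{\dot H^{s_c}}\le\delta_A$, then the solution is global, $u\in C_b(\R;H^s)$, and $U(-t)u(t)$ converges in $H^s$ as $t\to\pm\infty$. If $s=s_c$, then $\delta_A$ does not depend on $A$.
\end{theorem}

\begin{remark}
We always have $s^*>1$. So in the range $0<s\le1$ of \cite{Guz}, no condition remains except $s\ge s_c$. In particular, the energy-critical equation in $\R^3$ is locally well-posed in $H^1$, and small data scatter, for all $0<b<2$.
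\end{remark}

\begin{remark}
We do not decide the case $\alpha<\frac12$, $N\ge3$, $2\alpha+3\le s<s^*$. The corresponding range is also left open for $b=0$ in \cite{PT}. We do not consider $s<\max\{0,s_c\}$.
\end{remark}

\begin{remark}
A preprint version of \cite{CCF} asserts that, for even $\alpha$, the flow is not $C^{\alpha+1}$ in part of the range of Theorem \ref{LWP}. Our estimate \eqref{main} does not support that assertion, since it bounds the first Picard iterate in $H^s$. Compare \cite{Lee,BCN}.
\end{remark}

The first restriction in \eqref{old} comes from placing $s$ space derivatives on $|x|^{-b}$. Near the characteristic paraboloid we use $\frac s2$ time derivatives instead, and these commute with $|x|^{-b}$. Away from the paraboloid the equation is elliptic and gains two derivatives. For $b=0$ this idea goes back to Kato \cite{Kato}. It was developed by Pecher \cite{Pec}, Nakamura--Wada \cite{NW} and Pineau--Taylor \cite{PT}, and we follow the division into regions of \cite{PT}. The normal form of \cite{BCN} exploits the same elliptic gain.

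We also use that $f(u)$ has half a derivative more in $L^2$ than the H\"older regularity of $f$ suggests. This phenomenon is due to Bourdaud--Meyer \cite{BM} for $|u|$, and to \cite{PT} for $f(u)$. Lemma \ref{comp} is a version, proved here by a stopping time argument, that works in mixed norms and at critical scaling. Finally, cutting off at small time scales destroys time regularity. We avoid this loss by perturbing around a Picard iterate of high order (Proposition \ref{prop}).

Section 2 contains notation and linear estimates. Theorem \ref{LWP} is proved in Section 3, Theorem \ref{GWP} in Section 4, and Theorem \ref{ILL} in Section 5.

\section{Notation and preliminaries}

We write $I_T=[-T,T]$, and $L^q_IL^r$ for $L^q(I;L^r(\R^N))$. We omit $I$ when $I=\R$. We use that $|x|^{-c}\in L^{N/c,\infty}$, together with H\"older's inequality in Lorentz spaces \cite{ON}:
$$\|gh\|_{L^{p,c}}\lesssim\|g\|_{L^{p_1,\infty}}\|h\|_{L^{p_2,c}},\qquad\tfrac1p=\tfrac1{p_1}+\tfrac1{p_2}<1,\quad 1\le c\le\infty.$$
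The letter $M$ denotes the Hardy--Littlewood maximal operator in \emph{one} of the variables $t,x_1,\dots,x_N$. It is bounded on $L^p_tL^r_x$ for $1<p,r<\infty$ \cite{FS}. In a space variable it is bounded on $L^{p,c}(\R^N)$ for $1<p<\infty$, by interpolation.

\begin{lemma}[Strichartz estimates {\cite[Theorem 10.1]{KT}}]\label{str}
If $(q,r)$ and $(\tilde q,\tilde r)$ are admissible and $0\in I$, then $U(t)u_0+\D F\in C(I;L^2)$ and
$$\|U(t)u_0+\D F\|_{L^q_IL^{r,2}}\lesssim\|u_0\|_{L^2}+\|F\|_{L^{\tilde q'}_IL^{\tilde r',2}}.$$
\end{lemma}

To a control pair $(a,\rho)$ we associate the admissible pair $(q,r)$ with $\frac4q=b+\frac{\alpha N}\rho$, and the number $\eps=2-b-\alpha(\frac2a+\frac N\rho)\ge0$. H\"older's inequality gives
\begin{equation}\label{hol}
\big\||x|^{-b}|u|^\alpha v\big\|_{L^{q'}_IL^{r',2}}\lesssim|I|^{\eps/2}\|u\|_{L^a_IL^\rho}^\alpha\|v\|_{L^q_IL^{r,2}},
\end{equation}
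where $I=\R$ is allowed if $\eps=0$. We combine this with
\begin{equation}\label{lip}
|f(z)-f(z')|\lesssim(|z|^\alpha+|z'|^\alpha)|z-z'|.
\end{equation}

\begin{lemma}\label{uniq}
Two solutions on $I$ with the same datum coincide.
\end{lemma}
\begin{proof}
Call them $u_1,u_2$, with control pairs $(a_i,\rho_i)$ and associated pairs $(q_i,r_i)$. By \eqref{lip}, $F(u_1)-F(u_2)=F_1+F_2$ with $|F_i|\lesssim|x|^{-b}|u_i|^\alpha|u_1-u_2|$. Let $E=\sum_i\|u_1-u_2\|_{L^{q_i}_JL^{r_i,2}}$, where $J\ni0$ is a short interval. Lemma \ref{str} and \eqref{hol} give $E\lesssim E\sum_i\|u_i\|^\alpha_{L^{a_i}_JL^{\rho_i}}$, so $E=0$. Repeating the argument covers $I$.
\end{proof}

Until the end of Section 4 we assume the hypotheses of Theorem \ref{LWP}. The next lemma fixes the exponents. Put $b_1=\frac b{\alpha+1}$.

\begin{lemma}\label{par}
There are $\beta,\tau,\nu,\mu>0$ such that, with
$$\sigma=\tfrac N2-\beta-\tau,\qquad\eps=\alpha(\sigma-s_c)=2-b-\alpha(\beta+\tau),\qquad d=\tfrac N2-\tau-\nu,$$
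the following hold.
\begin{itemize}
\item[(a)] $\sigma=s$ if $s=s_c$, and $\max\{0,s_c\}<\sigma<s$ otherwise.
\item[(b)] $\tau<\min\{1,\frac N2\}$, $(\alpha+1)\tau<2$, $\beta+b_1<N$ and $s-\frac{b+\alpha\beta}2\notin2\mathbb Z$.
\item[(c)] $d>0$ and $\frac N2<b+\alpha\beta+\nu<N$.
\item[(d)] $s-d-\eps\le\mu\le s-d$ and $\mu<\nu$. Also $\mu<\alpha+\frac32$ unless $\alpha$ is even.
\end{itemize}
\end{lemma}
\begin{proof}
Put $c=\sigma+\beta+\eps-s$, and consider the strict inequalities
\begin{equation}\label{open}
\tau<\min\{1,\tfrac N2,b+\alpha\beta\},\qquad c>0,\qquad s+(\alpha+1)\tau<\alpha+\tfrac72,
\end{equation}
the last one being omitted for even $\alpha$. They hold at the point
$$\sigma_0=\min\{s,\tfrac N2\},\qquad\beta_0=\min\Big\{\tfrac N2-\sigma_0,\tfrac{N-b}{\alpha+1}\Big\},\qquad\tau_0=\tfrac N2-\sigma_0-\beta_0.$$
Indeed, there $\eps\ge0$. If $s<\frac N2$ then $c\ge\beta_0>0$, and otherwise $c=\frac N2+2-b-s>0$. The other inequalities are clear if $\tau_0=0$. If $\tau_0>0$, then $b+\alpha\beta_0=\frac N2+s+\tau_0$, and $\eps\ge0$ reads $s+(\alpha+1)\tau_0\le2-\frac N2$. These two facts and $\tau_0<\frac N2$ give \eqref{open}.

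Let $\vartheta>0$ be small. If $\beta_0=0$, take $\beta=\tau=\vartheta$. Otherwise take $\beta=\beta_0-\vartheta$, with $\tau=\tau_0+\vartheta$ if $s=s_c$ and $\tau=\tau_0+2\vartheta$ if $s>s_c$. Then (a) and \eqref{open} hold, and $b+(\alpha+1)\beta<N$. We have $(\alpha+1)\tau<\alpha\tau+b+\alpha\beta\le2$, so (b) holds for all small $\vartheta$. Moreover
$$b+\alpha\beta<N-\beta\le\tfrac N2+s+\tau.$$
It follows that
$$\nu_0:=\max\{0,\tfrac N2-\tau-s,\tfrac N2-b-\alpha\beta\}<\min\{\tfrac N2-\tau,N-b-\alpha\beta\}.$$
Also $\nu_0-c=\max\{-c,-\eps,s+(\alpha+1)\tau-2\}$, which is less than $\alpha+\frac32$ unless $\alpha$ is even. Take $\nu$ slightly larger than $\nu_0$. Then (c) holds, $s-d>0$, and $s-d-\eps=\nu-c$. So (d) holds for any positive $\mu\in[s-d-\eps,s-d]$ close enough to $\max\{0,\nu-c\}$.
\end{proof}

Set
$$a=\frac2\tau,\quad\rho=\frac N\beta,\quad\frac N{r_a}=\frac N2-\tau,\quad p=\frac a{\alpha+1},\quad\frac Nm=b+\alpha\beta+\nu.$$
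Then $(a,\rho)$ is a control pair, and $(q,r)$ denotes its associated pair. The pair $(a,r_a)$ is admissible, $1<p<a$ and $1<m<2$. Fix an admissible pair $(q_0,r_0)$ with $q_0\le\min\{a,q\}$, and put
$$Z=L^aL^\rho,\qquad Y=L^\infty L^2\cap L^aL^{r_a},\qquad S=C_b(\R;L^2)\cap L^{q_0}L^{r_0,2}.$$
By interpolation, the norm of $S$ dominates those of $Y$ and $L^qL^{r,2}$. We write $Z(I)$ and $S(I)$ for the norms over a time interval $I$.

Let $\varphi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let $(\zeta,\xi)$ be dual to $(t,x)$. For $k\ge0$, let $P_{\le k}$ and $Q_{\le k}$ have symbols $\varphi(4^{-k}|\xi|^2)$ and $\varphi(4^{-k}\zeta)$. Put $P_0=P_{\le0}$, $P_k=P_{\le k}-P_{\le k-1}$ for $k\ge1$, and $P_{>k}=1-P_{\le k}$. We use the same notation for $Q$. All dyadic indices are nonnegative.

Fix $\gamma>\max\{\mu,\frac s2\}$, with $\gamma<\alpha+\frac32$ unless $\alpha$ is even. This is the only place where we use $s<2\alpha+3$. Then fix $0<\delta<\min\{1,s,\mu\}$ such that
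$$\mu+\delta<\min\{\nu,\gamma\},\qquad s+\delta<2\gamma,\qquad[s-\delta,s+\delta]\cap(\tfrac2q+2\mathbb Z)=\emptyset.$$
Put $s_1=\max\{\sigma,s-\delta\}$. A \emph{weight} is a sequence $\omega$ with $\omega_0=1$ and $2^{s_1}\le\omega_{k+1}/\omega_k\le2^{s+\delta}$. Define
$$\|u_0\|_{H^\omega}=\big\|\omega_k\|P_ku_0\|_{L^2}\big\|_{\ell^2},\qquad\|u\|_{X^\omega}=\big\|\omega_k(\|Q_ku\|_S+\|P_ku\|_Y)\big\|_{\ell^2},$$
and let $X^\omega$ consist of the $u\in S$ with finite norm. For $\omega_k=2^{ks}$ we write $X^s$, and then $H^\omega=H^s$. Implicit constants never depend on the weight.

We have $\|u\|_S\lesssim\|u\|_{X^\omega}$ and $X^\omega\subset C_b(\R;H^\omega)$. Closed balls of $X^\omega$ are closed in $S$, by Fatou's lemma. Since $a,\rho\ge2$ and $\sigma=\frac N{r_a}-\frac N\rho\le s_1$, the Littlewood--Paley and Bernstein inequalities give
\begin{equation}\label{Z}
\|P_{\le L}u\|_Z\lesssim2^{L\sigma}\|u\|_S,\qquad\|P_{>L}u\|_Z\lesssim2^{L\sigma}\omega_L^{-1}\|u\|_{X^\omega}.
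\end{equation}
In particular $\|u\|_Z\lesssim\|u\|_{X^\omega}$.

We shall often use \emph{Schur's test} in the following form. If $\log_2(\omega_{k+1}/\omega_k)$ stays in a compact subinterval of $(0,\Gamma)$, then the matrix $\min\{1,2^{(j-k)\Gamma}\}$ is bounded on the space with norm $\|\omega_kc_k\|_{\ell^2}$. So is the matrix $1_{j\ge k-C}$.

\begin{lemma}\label{lin}
Let $F\in L^{q'}L^{r',2}$, $z_k=\|Q_kF\|_{L^{q'}L^{r',2}}$ and $y_k=2^{-k(d+\eps)}\|P_kF\|_{L^pL^m}$. Then
$$\|U(t)u_0+\D F\|_{X^\omega}\lesssim\|u_0\|_{H^\omega}+\|\omega_kz_k\|_{\ell^2}+\|\omega_ky_k\|_{\ell^2}.$$
Here $(q,r)$ may be replaced by any admissible pair.
\end{lemma}
\begin{proof}
Let $u=U(t)u_0+\D F$ and $k\ge2$. On the Fourier support of $P_kQ_{\le k-2}F$ we have $|\zeta|\le4^k/8$ and $4^k/4\le|\xi|^2\le2\cdot4^k$. Dividing by $\zeta+|\xi|^2$ therefore produces
$$V_k=4^{-k}\mathcal K_k*P_kF,\qquad\mathcal K_k(t,x)=2^{k(N+2)}\mathcal K(4^kt,2^kx),$$
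with $\mathcal K$ a fixed Schwartz function. It satisfies $(i\partial_t+\Delta)V_k=-P_kQ_{\le k-2}F$. Since $p<a$, $m<2$ and $\frac2p+\frac Nm-\frac N2-2=-(d+\eps)$, Young's inequality gives $\|V_k\|_Y\lesssim y_k$. By uniqueness for the linear equation,
$$P_ku=U(t)\big(P_ku_0-V_k(0)\big)+V_k+\D P_kQ_{>k-2}F.$$
Hence Lemma \ref{str} yields
\begin{equation}\label{Pk}
\|P_ku\|_Y\lesssim\|P_ku_0\|_{L^2}+y_k+\sum_{j\ge k-1}z_j.
\end{equation}
For $k\le1$, \eqref{Pk} follows directly from Lemma \ref{str}.

Next, $(i\partial_t+\Delta)Q_ku=-Q_kF$, so $\|Q_ku\|_S\lesssim\|Q_ku(0)\|_{L^2}+z_k$. For $k\ge2$, the Fourier support of $Q_kP_{\le k-2}u$ lies where $|\zeta|\ge4^k/4$ and $|\xi|^2\le4^k/8$. So this function equals $4^{-k}\mathcal K_k*Q_kF$ for another Schwartz function $\mathcal K$. As $\frac2{q'}+\frac N{r'}-\frac N2=2$, its $L^\infty L^2$ norm is $O(z_k)$. Thus, for all $k\ge0$,
$$\|Q_ku\|_S\lesssim z_k+\sum_{j\ge k-1}\|P_ju\|_Y.$$
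Schur's test completes the proof.
\end{proof}

We finish this section with two lemmas on short time intervals. Fix $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $I_1$, and let $\eta_T(t)=\eta(t/T)$.

\begin{lemma}\label{cut}
If $T=4^{-K}$ with $K\ge0$, then
$$\|\eta_Tv\|_{X^\omega}+\omega_K\|\eta_Tv\|_S\lesssim\|v\|_{X^\omega}+\omega_K\|v\|_{S(I_{2T})}.$$
\end{lemma}
\begin{proof}
The indices $k\le K$ contribute $O(\omega_K\|v\|_{S(I_{2T})})$, and $\|P_k(\eta_Tv)\|_Y\le\|P_kv\|_Y$. For $k>K$, put $v_k=Q_{\le k}v$ and fix an integer $n>\gamma$. Bernstein's inequality, the Leibniz rule and the interpolation inequality for intermediate derivatives on $I_{2T}$ give
$$\|Q_k(\eta_Tv_k)\|_S\lesssim4^{-kn}\big(T^{-n}\|v_k\|_{S(I_{2T})}+\|\partial_t^nv_k\|_S\big).$$
Since $\|v-v_k\|_S\le\sum_{j>k}\|Q_jv\|_S$, we obtain
$$\|Q_k(\eta_Tv)\|_S\lesssim4^{(K-k)n}\|v\|_{S(I_{2T})}+\sum_j\min\{1,4^{(j-k)n}\}\|Q_jv\|_S.$$
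Multiply by $\omega_k$ and apply Schur's test.
\end{proof}

Let $J$ be the least integer $J\ge0$ with $2J+\frac2q>s$. By the choice of $\delta$,
\begin{equation}\label{J}
2J+\tfrac2q>s+\delta,\qquad2j+\tfrac2q<s_1\quad(0\le j<J).
\end{equation}

\begin{lemma}\label{tay}
For $v\in X^\omega$ there is a polynomial $\pi(t)=\sum_{0\le j<J}c_jt^j$, with $c_j\in L^{r,2}$, such that
$$\|v-\pi\|_{L^q_{I_T}L^{r,2}}\lesssim\omega_K^{-1}\|v\|_{X^\omega}\qquad\text{for all }T=4^{-K},\ K\ge0.$$
\end{lemma}
\begin{proof}
Normalize $\|v\|_{X^\omega}=1$. By Bernstein's inequality, $\|\partial_t^jQ_kv\|_{L^\infty L^{r,2}}\lesssim4^{k(j+1/q)}\omega_k^{-1}$. Let $\pi_k$ consist of the terms of degree less than $J$ in the Taylor expansion of $Q_kv$ at $t=0$. By \eqref{J}, $\pi=\sum_k\pi_k$ converges. Moreover
$$\|Q_kv-\pi_k\|_{L^q_{I_T}L^{r,2}}\lesssim\omega_k^{-1}\begin{cases}4^{(k-K)(J+1/q)},&k\le K,\\ 1+\sum_{0\le j<J}4^{(k-K)(j+1/q)},&k>K.\end{cases}$$
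By \eqref{J}, the sum over $k$ is $O(\omega_K^{-1})$.
\end{proof}

\section{Local well-posedness}

We first prove a composition estimate in one variable. We then apply it in time and in space, and finally run the fixed point argument.

\subsection{A composition estimate}
Let $g(y,\bar y)$ be a complex function of $y\in\R$ and of a Euclidean parameter $\bar y$. Let $\Pi_{\le k}$ have symbol $\phi(\Lambda^{-k}\cdot)$ in the variable $y$, where $\Lambda\in\{2,4\}$ and $\phi\in C_c^\infty(\R)$ equals $1$ near $0$. Define $\Pi_k$ as before. With $M$ acting in $y$, put
$$\mathcal A=MMg,\qquad\mathcal H_k=\sum_j\min\{1,\Lambda^{(j-k)\gamma}\}M\Pi_jg.$$

\begin{lemma}\label{comp}
Let $\gamma>0$, with $\gamma<\alpha+\frac32$ unless $\alpha$ is even. Let $E=L^{p_1}_yL^{p_2}_{\bar y}$ with $1<p_1,p_2\le2$. If $\mathcal A<\infty$ almost everywhere, then
$$\|\Pi_kf(g)\|_E\lesssim\|\mathcal A^\alpha\mathcal H_k\|_E\qquad(k\ge0).$$
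\end{lemma}
\begin{proof}
Since $\mathcal H_k$ decreases with $\gamma$, we may assume $\gamma>\alpha+1$. Fix $\Gamma>\gamma$, with $\Gamma<\alpha+\frac32$ unless $\alpha$ is even. Write
$$g_j=\Pi_jg,\quad g_j^*=Mg_j,\quad v=\Pi_{\le k}g,\quad h=\Lambda^{-k},\quad\mathcal H=\mathcal H_k.$$
We have $|g|+|v|+g_j^*\lesssim\mathcal A$. So $|f(g)|\lesssim\mathcal A^\alpha\mathcal H_0$ and $|f(g)-f(v)|\lesssim\mathcal A^\alpha\mathcal H$. It remains to estimate $\Pi_kf(v)$ for $k\ge1$. We suppress $\bar y$ until the last step.

Since $g_j$ is its own convolution with a Schwartz kernel at scale $\Lambda^{-j}$,
\begin{equation}\label{pee}
|g_j^{(l)}(y+z)|\lesssim\Lambda^{jl}(1+\Lambda^j|z|)g_j^*(y).
\end{equation}
This implies $g_j^*(y')\lesssim g_j^*(y)$ when $|y-y'|\le\Lambda^{-j}$. Let $H=\sum_{j\le k}\Lambda^{(j-k)\gamma}g_j^*$. Then $H\le\mathcal H$, $H\lesssim\mathcal A$, and
\begin{equation}\label{two}
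g_j^*\lesssim\min\{\mathcal A,\Lambda^{(k-j)\gamma}H\}\qquad(j\le k).
\end{equation}

\emph{Step 1: a pointwise bound.} We claim that $|\Pi_kf(v)|\lesssim\mathcal A^\alpha H+\mathcal G$. Here $\mathcal G=0$ if $\alpha$ is even, and otherwise
$$\mathcal G=|hv'|^{\alpha+1}\min\{1,h/L\}^\theta,\qquad L=\frac{|v|}{|v'|},\qquad\theta=\Gamma-\alpha-1\in(0,\tfrac12),$$
with $\mathcal G=0$ where $v'=0$.

Fix $y$. We have $\Pi_kf(v)(y)=\int\psi(z)f(v(y+hz))\,dz$, where $\psi$ is a Schwartz function all of whose moments vanish. Use \eqref{pee} and a geometric mean of the two bounds in \eqref{two}. Since $\gamma<\Gamma$, this gives
$$h^l|v^{(l)}(y+hz)|\lesssim(1+|z|)\,\mathcal A\,(H/\mathcal A)^{\min\{1,l/\Gamma\}}\qquad(l\ge1).$$
Let $n=\lfloor\Gamma\rfloor$, and let $\pi(z)=\sum_{l\le n}c_lz^l$ be the Taylor polynomial of $v(y+hz)$. Then
$$|c_l|\lesssim\mathcal A(H/\mathcal A)^{l/\Gamma}\quad(0\le l\le n),\qquad|v(y+hz)-\pi(z)|\lesssim H(1+|z|)^{n+2}.$$
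By \eqref{lip}, $\Pi_kf(v)(y)=\int\psi f(\pi)+O(\mathcal A^\alpha H)$. If $\alpha$ is even, $f(\pi)$ is a polynomial and the integral vanishes. This proves the lemma for even $\alpha$.

Otherwise, let $\varrho=\max_{1\le l\le n}|c_l/c_0|^{1/l}$, with $\varrho=\infty$ if $c_0=0$. Note that $\Gamma<2(\alpha+1)$.

If $\varrho\le1$, write $\pi(z)=c_0\tilde\pi(\varrho z)$, where $\tilde\pi(0)=1$ and the coefficients of $\tilde\pi$ have modulus at most $1$. Then $f\circ\tilde\pi$ is smooth on $[-\frac14,\frac14]$ and has polynomial growth, with uniform bounds. Subtracting its Taylor polynomial of degree $n$, we find
$$\Big|\int\psi f(\pi)\Big|\lesssim|c_0|^{\alpha+1}\varrho^\Gamma=\max_{1\le l\le n}|c_0|^{\alpha+1-\Gamma/l}|c_l|^{\Gamma/l}.$$
The term $l=1$ equals $\mathcal G$. For $l\ge2$ the exponent of $|c_0|$ is positive, so the term is $O(\mathcal A^\alpha H)$.

If $\varrho>1$, then $|\int\psi f(\pi)|\lesssim\max_{l\ge1}|c_l|^{\alpha+1}$. If the maximum is attained at $l=1$, then $|c_1|\ge|c_0|$ and it equals $\mathcal G$. If it is attained at some $l\ge2$, it is $O(\mathcal A^\alpha H)$, because $l(\alpha+1)>\Gamma$. This proves the claim.

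\emph{Step 2: the scale on which $v$ is almost linear.} For $j\le k$ let $B_j=\sum_{i\le j}\Lambda^{2(i-j)}g_i^*$. This function is constant, up to bounded factors, on intervals of length $\Lambda^{-j}$. By \eqref{two} we have $(g_i^*)^{\alpha+1}\lesssim\Lambda^{(k-i)\gamma}\mathcal A^\alpha H$. As $\gamma<2(\alpha+1)$, it follows that
\begin{equation}\label{Bj}
B_j^{\alpha+1}\lesssim\Lambda^{(k-j)\gamma}\mathcal A^\alpha H.
\end{equation}
Fix $\kappa>0$ with $\kappa(\alpha+1)<\Gamma-\gamma$, and a small constant $c>0$. Since $|v'|\lesssim\sum_{j\le k}\Lambda^jB_j$, for each $y$ there is $j\le k$ with
\begin{equation}\label{stop}
\Lambda^jB_j(y)\ge c\Lambda^{-\kappa(k-j)}|v'(y)|.
\end{equation}
Let $E_j$ be the set where $v'\neq0$ and $j$ is the largest such index.

Let $y\in E_j$ with $j<k$, and let $|z|\le\Lambda^{-j}$. By \eqref{pee}, the quantity $|g_i(y+z)-g_i(y)-g_i'(y)z|$ is $O(z^2\Lambda^{2i}g_i^*(y))$ for $i\le j+1$, and $O(|z|\Lambda^ig_i^*(y))$ for all $i$. Since \eqref{stop} fails at the indices larger than $j$, for small $c$ we get
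$$|v(y+z)-v(y)-v'(y)z|\le C|z|\sum_{j<i\le k}\Lambda^iB_i(y)\le\tfrac12|z||v'(y)|.$$
Let $I$ be an interval of length $\Lambda^{-j}$. Take $y,y'\in I\cap E_j$ with $L(y),L(y')\le\ell$ and $|v'(y')|\le|v'(y)|$. Then
$$\tfrac12|y-y'||v'(y)|\le|v(y)|+|v(y')|\le2\ell|v'(y)|.$$
So $|\{y\in I\cap E_j:L(y)\le\ell\}|\le4\ell$ for every $\ell>0$. Put $\Theta_j=(\Lambda^jL)^{-\theta}1_{E_j}$ for $j<k$, and $\Theta_k=1_{E_k}$. Since $2\theta<1$,
\begin{equation}\label{Th}
\int_I\Theta_j^2\,dy\lesssim|I|\qquad\text{whenever }|I|=\Lambda^{-j}.
\end{equation}

\emph{Step 3: summation.} On $E_j$, \eqref{stop} gives $|hv'|\lesssim\Lambda^{-(1-\kappa)(k-j)}B_j$. Hence
$$\mathcal G\lesssim\sum_{j\le k}\Lambda^{-(k-j)(\Gamma-\kappa(\alpha+1))}B_j^{\alpha+1}\Theta_j.$$
Split $\R$ into intervals $I$ of length $\Lambda^{-j}$, independent of $\bar y$, and let $C_I(\bar y)=\inf_IB_j^{\alpha+1}$. Since $p_1,p_2\le2$, the inequalities of H\"older and Minkowski and \eqref{Th} give
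$$\|B_j^{\alpha+1}\Theta_j\|_{L^{p_1}_y(I)L^{p_2}_{\bar y}}\lesssim|I|^{\frac1{p_1}-\frac12}\|C_I\Theta_j\|_{L^{p_2}_{\bar y}L^2_y(I)}\lesssim|I|^{\frac1{p_1}}\|C_I\|_{L^{p_2}_{\bar y}}.$$
Summing over $I$, we get $\|B_j^{\alpha+1}\Theta_j\|_E\lesssim\|B_j^{\alpha+1}\|_E$. Now \eqref{Bj} and the choice of $\kappa$ yield $\|\mathcal G\|_E\lesssim\|\mathcal A^\alpha\mathcal H\|_E$.
\end{proof}

\subsection{Estimates for the nonlinearity}
We bound in turn the two terms in Lemma \ref{lin}.

\begin{lemma}\label{time}
Let $u\in S\cap Z$. Assume that $\eps=0$, or that $u$ vanishes for $|t|\ge2$. Then
$$\big\|\omega_k\|Q_kF(u)\|_{L^{q'}L^{r',2}}\big\|_{\ell^2}\lesssim\|u\|_Z^\alpha\big\|\omega_k\|Q_ku\|_S\big\|_{\ell^2}.$$
\end{lemma}
\begin{proof}
Define $r_1>2$ and $q_1\in(1,q]$ by $\frac N{r_1}=\frac{N-\alpha\beta}2$ and $\frac1{q_1}=\frac1{q'}-\frac\alpha a=\frac1q+\frac\eps2$. Then $\frac1{r_1'}=\frac\alpha\rho+\frac1{r_1}$. Multiplication by $|x|^{-b/2}$ maps $L^{r,2}$ to $L^{r_1}$, and $L^{r_1'}$ to $L^{r',2}$.

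Apply Lemma \ref{comp} with $y=t$, $\Pi_k=Q_k$, $E=L^{q'}L^{r_1'}$ and $g=|x|^{-\frac b{2(\alpha+1)}}u$. With H\"older's inequality and the boundedness of $M$, it gives
\begin{align*}
\|Q_kF(u)\|_{L^{q'}L^{r',2}}&\lesssim\big\||x|^{-\frac b2}Q_kf(u)\big\|_{L^{q'}L^{r_1'}}\\
&\lesssim\|u\|_Z^\alpha\sum_j\min\{1,4^{(j-k)\gamma}\}\|Q_ju\|_{L^{q_1}L^{r,2}}.
\end{align*}
If $\eps=0$, then $q_1=q$. Otherwise we use H\"older's inequality on $|t|\le3$, and the decay of the kernel of $Q_j$ on $|t|>3$, to get
$$\|Q_ju\|_{L^{q_1}L^{r,2}}\lesssim\|Q_ju\|_S+4^{-j\gamma}\|u\|_S.$$
As $s+\delta<2\gamma$, Schur's test finishes the proof.
\end{proof}

\begin{lemma}\label{space}
For every $u\in X^\omega$,
$$\big\|\omega_k2^{-k(d+\eps)}\|P_kF(u)\|_{L^pL^m}\big\|_{\ell^2}\lesssim\|u\|_Z^\alpha\|u\|_{X^\omega}.$$
\end{lemma}
\begin{proof}
Fix $t$ and put $g=|x|^{-b_1}u(t)$, so that $F(u)=\lambda f(g)$. Define $\rho_1,\rho_2\in(1,\infty)$ by $\frac N{\rho_1}=\beta+b_1$ and $\frac N{\rho_2}=\nu+b_1$. Then $\frac1m=\frac\alpha{\rho_1}+\frac1{\rho_2}$ and $\|g\|_{L^{\rho_1,\infty}}\lesssim\|u\|_{L^\rho}$. We claim that
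\begin{equation}\label{mult}
\|P_kg\|_{L^{\rho_2,1}}\lesssim\sum_j\min\{1,2^{(j-k)\nu}\}2^{jd}\|P_ju\|_{L^{r_a}}.
\end{equation}
For $j\ge k-3$ we use H\"older's inequality and Bernstein's inequality $\|P_ju\|_{L^{N/\nu,1}}\lesssim2^{jd}\|P_ju\|_{L^{r_a}}$, which holds since $d>0$. For $j\le k-4$, only the pieces $P_i|x|^{-b_1}$ with $i\ge k-3$ contribute to $P_k(|x|^{-b_1}P_ju)$. These pieces are rescalings of one Schwartz function, and their $L^{\rho_2,1}$ norm is $C2^{-i\nu}$. Since $\|P_ju\|_{L^\infty}\lesssim2^{j(d+\nu)}\|P_ju\|_{L^{r_a}}$, \eqref{mult} follows.

Let $\Pi^i_{\le l}$ have symbol $\varphi(4^{-l}\xi_i^2)$. For a large constant $C$ we have $P_k\Pi^1_{\le k-C}\cdots\Pi^N_{\le k-C}=0$ when $k\ge C$. Hence
$$\|P_kf(g)\|_{L^m}\lesssim\sum_{i=1}^N\sum_{l\ge k-C}\|\Pi^i_lf(g)\|_{L^m}.$$
Also $\|\Pi_j^ig\|_{L^{\rho_2,1}}\lesssim\sum_{l\ge j-1}\|P_lg\|_{L^{\rho_2,1}}$. Finally, Lemma \ref{comp} with $y=x_i$ and $E=L^m(\R^N)$ gives
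$$\|\Pi^i_lf(g)\|_{L^m}\lesssim\|u\|_{L^\rho}^\alpha\sum_j\min\{1,2^{(j-l)\gamma}\}\|\Pi^i_jg\|_{L^{\rho_2,1}}.$$
Combine these estimates with \eqref{mult}, and take the $L^p$ norm in time, using $\frac1p=\frac{\alpha+1}a$. The sequence $\omega_k'=2^{-k(s-\mu)}\omega_k$ satisfies $|\log_2(\omega'_{k+1}/\omega'_k)-\mu|\le\delta$. So Schur's test applies to each of the four sums, and
$$\big\|\omega_k'\|P_kF(u)\|_{L^pL^m}\big\|_{\ell^2}\lesssim\|u\|_Z^\alpha\big\|\omega_k'2^{kd}\|P_ku\|_Y\big\|_{\ell^2}.$$
This is the assertion, because $d\le s-\mu\le d+\eps$.
\end{proof}

By Lemmas \ref{lin}, \ref{time} and \ref{space}, if $u\in X^\omega$ vanishes for $|t|\ge2$, then
\begin{equation}\label{main}
\|G(u)\|_{X^\omega}\lesssim\|u_0\|_{H^\omega}+\|u\|_Z^\alpha\|u\|_{X^\omega}.
\end{equation}
By Lemma \ref{str}, \eqref{hol} and \eqref{lip}, for $T\le2$ we also have
\begin{equation}\label{diff}
\|\D(F(u)-F(v))\|_{S(I_T)}\lesssim\big(\|u\|_{Z(I_T)}+\|v\|_{Z(I_T)}\big)^\alpha\|u-v\|_{L^q_{I_T}L^{r,2}}.
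\end{equation}

\subsection{The fixed point argument}
Let $\delta_0>0$ be small in terms of the constants in \eqref{main}, \eqref{diff} and Lemma \ref{cut}.

\begin{proposition}\label{prop}
Let $A>0$, and let $(\Omega_k)$ be a positive sequence tending to infinity. There are $T\in(0,1]$ and $R>0$ with the following property. If $\omega$ is a weight with $\omega_k\ge2^{k\sigma}\Omega_k$ for all $k$, and $\|u_0\|_{H^\omega}\le A$, then there is $u\in X^\omega$ with
$$\|u\|_{X^\omega}\le R,\qquad\|u\|_Z\le2\delta_0,\qquad u=G(u)\ \text{ on }I_T.$$
\end{proposition}
\begin{proof}
Throughout the proof, $T=4^{-K}$ with $K\ge0$.

\emph{Step 1: an approximate solution.} Define $g_0=\eta U(t)u_0$, $g_{n+1}=\eta G(g_n)$ and $D_n=g_{n+1}-g_n$. By \eqref{main} and Lemma \ref{cut}, $\|g_n\|_{X^\omega}\le C(n,A)$. Let $e_n(T)=\|D_n\|_{L^q_{I_T}L^{r,2}}$. By \eqref{diff},
\begin{equation}\label{en}
e_{n+1}(T)\lesssim\|D_{n+1}\|_{S(I_T)}\lesssim\big(\|g_{n+1}\|_{Z(I_T)}+\|g_n\|_{Z(I_T)}\big)^\alpha e_n(T).
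\end{equation}
Since $a<\infty$, this shows that $e_{n+1}(T)=o(1)e_n(T)$ as $T\to0$.

Let $\pi_n$ be the polynomial that Lemma \ref{tay} assigns to $D_n$. Let $j_n$ be its order of vanishing at $t=0$, with $j_n=J$ if $\pi_n=0$. By \eqref{J}, $\omega_K^{-1}=o(T^{j+1/q})$ for $0\le j<J$. So, as $T\to0$, $e_n(T)$ is comparable to $T^{j_n+1/q}$ if $j_n<J$, and is $O(\omega_K^{-1})$ if $j_n=J$. It follows that $j_{n+1}\ge\min\{j_n+1,J\}$. Hence $\pi_J=0$.

Now Lemma \ref{tay} gives $e_J(T)\le C(A)\omega_K^{-1}$ for \emph{all} $K\ge0$. By \eqref{en},
\begin{equation}\label{app}
\|G(g_{J+1})-g_{J+1}\|_{S(I_{2T})}=\|D_{J+1}\|_{S(I_{2T})}\le C(A)\omega_K^{-1}\qquad(K\ge1).
\end{equation}

\emph{Step 2: making it small in $Z$.} Let $T_0=4^{-K_0}$ and $g=\eta_{T_0}g_{J+1}$. By Bernstein's inequality and \eqref{Z}, for every $L$,
$$\|g\|_Z\le\|g_{J+1}\|_{Z(I_{2T_0})}\le C(A)\big(T_0^{1/a}2^{LN/2}+\Omega_L^{-1}\big).$$
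Choose $L$, and then $K_0$, so that $\|g\|_Z\le\delta_0$. For $K>K_0$ we have $g=g_{J+1}$ on $I_{2T}$. So by Lemma \ref{cut} and \eqref{app} there is $R_0$, depending only on $A$ and $(\Omega_k)$, such that
$$\|u_0\|_{H^\omega}+\|g\|_{X^\omega}+\omega_K\|G(g)-g\|_{S(I_{2T})}\le R_0\qquad(K>K_0).$$

\emph{Step 3: the contraction.} Let $\mathcal B$ be the set of $v\in X^\omega$ which vanish for $|t|\ge2T$ and satisfy $\|v\|_{X^\omega}+\omega_K\|v\|_S\le R_1$. It is complete for the metric of $S$. By \eqref{Z}, $\|v\|_Z\le CR_1/\Omega_K$ on $\mathcal B$. Given $R_1$, we choose $K>K_0$ so that this is at most $\delta_0$. Put
$$\Psi(v)=\eta_T\big(G(g+v)-g\big).$$
For $v\in\mathcal B$, \eqref{main} and \eqref{diff} give
\begin{align*}
\|G(g+v)-g\|_{X^\omega}&\lesssim R_0+\delta_0^\alpha R_1,\\
\omega_K\|G(g+v)-g\|_{S(I_{2T})}&\lesssim R_0+\delta_0^\alpha R_1.
\end{align*}
By Lemma \ref{cut}, $\|\Psi(v)\|_{X^\omega}+\omega_K\|\Psi(v)\|_S\le C_1(R_0+\delta_0^\alpha R_1)$. Take $R_1=2C_1R_0$. Since $\delta_0$ is small, $\Psi$ maps $\mathcal B$ to itself, and by \eqref{diff} it is a contraction. If $v$ is its fixed point, then $u=g+v$ has the required properties, with $R=R_0+R_1$.
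\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{LWP}]
By \eqref{hol} and Lemma \ref{str}, the function given by Proposition \ref{prop} is a solution on $I_T$. It is unique by Lemma \ref{uniq}. By \eqref{diff} and the smallness of $\delta_0$, two such solutions satisfy
\begin{equation}\label{L2}
\|u-\tilde u\|_{S(I_T)}\lesssim\|u_0-\tilde u_0\|_{L^2}.
\end{equation}

If $s>s_c$, we apply the proposition with $\omega_k=2^{ks}$ and $\Omega_k=2^{k(s-\sigma)}$. Then $T$ depends only on $\|u_0\|_{H^s}$.

In general, let $\mathcal C\subset H^s$ be compact. Then $\|P_{>k}\phi\|_{H^s}\to0$ uniformly for $\phi\in\mathcal C$. So there is a nondecreasing sequence $\Omega_k\to\infty$, with $\Omega_0=1$ and $\Omega_{k+1}\le2^{\delta/3}\Omega_k$, such that $\mathcal C$ is bounded in $H^\omega$ for the weight $\omega_k=2^{ks}\Omega_k^3$. Taking $\mathcal C=\{u_0\}$ proves existence when $s=s_c$.

For continuous dependence it suffices to treat $I=[0,T_1]$. Take $\mathcal C=u(I)\cup\{u_{0,n}:n\ge1\}$, and consider the weights $\omega^i_k=2^{ks}\Omega_k^{1+1/i}$, $i\ge1$. Let $A-1$ bound $\mathcal C$ in $H^{\omega^1}$, and let $T$ be given by Proposition \ref{prop} for $A$ and $(\Omega_k)$. We show by induction on $i$ that, at each time $t_i=(i-1)T\in I$, the function $u_n(t_i)$ is defined for large $n$ and tends to $u(t_i)$ in $H^{\omega^i}$.

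For $i=1$ this follows from convergence in $L^2$ and boundedness in $H^\omega$. Suppose it holds for $i$. Then $\|u_n(t_i)\|_{H^{\omega^i}}\le A$ for large $n$. So $u_n$ extends to $[t_i,t_{i+1}]$, where it is bounded in $H^{\omega^i}$. By \eqref{L2} and uniqueness, $u_n\to u$ in $L^2$, uniformly on $[t_i,t_{i+1}]\cap I$. Since $\omega_k^{i+1}/\omega_k^i\to0$, the convergence is also uniform in $H^{\omega^{i+1}}$, and hence in $H^s$. Finitely many steps cover $I$.
\end{proof}

\section{Global well-posedness}

Here no time cutoff is needed, because we estimate the time derivatives with a scale-invariant control norm.

\begin{proof}[\bf Proof of Theorem \ref{GWP}]
The index $s_c$ also satisfies the hypotheses of Theorem \ref{LWP}. Apply Lemma \ref{par} both to $s$ and to $s_c$, and choose $q_0$ so that the same space $S$ serves for both. Let $Z_c$, $X_c$ and $(q_c,r_c)$ be the control space, the space $X^{s_c}$ and the associated pair given by the second set of exponents. For that set $\eps=0$. Lemmas \ref{lin}, \ref{time} and \ref{space} therefore give, on the whole time axis,
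$$\|G(u)\|_{X_c}\lesssim\|u_0\|_{H^{s_c}}+\|u\|_{Z_c}^\alpha\|u\|_{X_c}.$$

The proof of Lemma \ref{time} uses only the control pair and the bounds $0<s_1\le s+\delta<2\gamma$ on the growth of the weight. So it holds with $Z_c$ and $(q_c,r_c)$ for the weights attached to $s$. We combine it with Lemma \ref{space} for $s$, and with Lemma \ref{lin} for the pair $(q_c,r_c)$. For $s'\in\{s_1,s\}$ this yields
$$\|G(u)\|_{X^{s'}}\lesssim\|u_0\|_{H^{s'}}+\big(\|u\|_{Z_c}+\|u\|_Z\big)^\alpha\|u\|_{X^{s'}}.$$
By \eqref{Z}, $\|u\|_{Z_c}+\|u\|_Z\lesssim\|u\|_{X_c}+\|u\|_{X^{s_1}}$. Also \eqref{diff} holds on $\R$ with $Z_c$ and $(q_c,r_c)$. Hence there are $C,\delta_1>0$ such that, if $\|u_0\|_{H^{s_1}}\le\delta_1$, then $G$ is a contraction for the metric of $S$ on
$$\{u:\ \|u\|_{X_c}+\|u\|_{X^{s_1}}\le C\delta_1,\ \ \|u\|_{X^s}\le C\|u_0\|_{H^s}\}.$$
The fixed point $u$ is a global solution in $C_b(\R;H^s)$. Since $F(u)\in L^{q_c'}L^{r_c',2}$, Lemma \ref{str} shows that $U(-t)u(t)$ converges in $L^2$ as $t\to\pm\infty$. Since $\sum_k4^{ks}\|P_ku\|^2_{L^\infty L^2}<\infty$, it converges in $H^s$.

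It remains to arrange $\|u_0\|_{H^{s_1}}\le\delta_1$ by scaling. The datum $u_{0,R}=R^{\frac{2-b}\alpha}u_0(R\,\cdot)$ satisfies
$$\|u_{0,R}\|_{H^{s_1}}\lesssim R^{-s_c}A+R^{s_1-s_c}\|u_0\|_{\dot H^{s_1}}.$$
Choose $R$ so that the first term is small. If $s=s_c$, the second term is at most $\delta_A$. If $s>s_c$, then $s_1<s$ and $\|u_0\|_{\dot H^{s_1}}\le\delta_A^\theta A^{1-\theta}$, with $\theta=\frac{s-s_1}{s-s_c}>0$. In both cases a small $\delta_A$ suffices, and in the first case it does not depend on $A$.
\end{proof}

\section{Ill-posedness}

In this section $s$ is as in Theorem \ref{ILL}. The use of odd data in part (ii) comes from Cazenave--Dickstein--Weissler \cite{CDW}, and the threshold $\alpha+\frac72$ is that of \cite{PT}.

\begin{proof}[\bf Proof of Theorem \ref{ILL}]
Suppose that $u\in C([0,T];H^s)$ is a solution. Take $\phi\in C_c^\infty(0,T)$ with $\phi\ge0$ and $\int\phi=1$, supported close to $t=0$. Averaging the equation in time gives
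\begin{equation}\label{avg}
V:=|x|^{-b}\int\phi f(u)\,dt=\lambda\Big(i\int\phi'u\,dt-\Delta\int\phi u\,dt\Big)\in H^{s-2}.
\end{equation}

(i) Since $s>\frac N2$, the function $u$ is bounded and continuous. So $W=\int\phi f(u)\,dt$ is bounded and continuous, and $W(0)\ne0$ by the choice of $\phi$. Take $\psi$ with $\hat\psi\in C_c^\infty(\R^N\setminus\{0\})$ and $\int|x|^{-b}\psi\ne0$. As $h\to0$, dominated convergence gives
$$h^{b-N}\int V(x)\psi(x/h)\,dx\to W(0)\int|x|^{-b}\psi\,dx\ne0.$$
On the other hand, $V\in H^{\frac N2-b}$ by \eqref{avg}, and $\psi(\cdot/h)$ has frequencies $|\xi|\sim1/h$. By the Cauchy--Schwarz inequality, $\int V\psi(\cdot/h)=o(h^{N-b})$. This is a contradiction.

(ii) If $N=1$ then $s>\frac52-b$, and (i) applies. So let $N\ge2$ and write $x=(x_1,x')$. Take a nonzero $\chi\in C_c^\infty(\R^{N-1}\setminus\{0\})$ with $\chi\ge0$. Let $u_0\in C_c^\infty$ be odd in $x_1$ and equal to $cx_1$ near $\{0\}\times\operatorname{supp}\chi$, where $c\ne0$ is arbitrary. By Lemma \ref{uniq}, $u$ is odd in $x_1$.

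By the trace theorem, $(t,x_1)\mapsto\partial_1u(t,x_1,\cdot)$ is bounded and continuous with values in $H^{s-\frac32}(\R^{N-1})$. This space embeds in $L^{\alpha+1}_{\rm loc}$. That is clear for $\alpha\le1$. For $\alpha>1$ we need $s-\frac32\ge\frac{N-1}2\cdot\frac{\alpha-1}{\alpha+1}$. As $s\ge s_c$, we have $\frac{N-1}2<s-\frac12+\frac2\alpha$. It is therefore enough that $2s\ge\alpha+4-\frac2\alpha$, which is true.

Since $\alpha$ is not even, $z\mapsto f(z)$ is not a polynomial on $\R$. So there is $\psi$ with $\hat\psi\in C_c^\infty(\R\setminus\{0\})$ and $\int\psi(z)f(z)\,dz\ne0$. By oddness,
$$h^{-1}u(t,hz,x')=z\int_0^1\partial_1u(t,\theta hz,x')\,d\theta.$$
As $h\to0$, dominated convergence shows that $h^{-\alpha-2}\int V(x)\psi(x_1/h)\chi(x')\,dx$ tends to
$$\int\psi(z)f(z)\,dz\cdot\iint\phi(t)\chi(x')|x'|^{-b}f\big(\partial_1u(t,0,x')\big)\,dx'\,dt.$$
This limit is nonzero, because $\partial_1u(0,0,x')=c$ on $\operatorname{supp}\chi$ and $\phi$ is supported close to $0$. But \eqref{avg} gives $V\in L^2_{x'}H^{\alpha+\frac32}_{x_1}$. As in (i), this implies $\int V\psi(x_1/h)\chi(x')\,dx=o(h^{\alpha+2})$, a contradiction.
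\end{proof}

\end{document}
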